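\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MP}{\mathrm{MP}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{propi}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Limit laws in probabilistic enumerative geometry]{Limit laws for the number of flats meeting flats or tangent to spheres in random position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Probabilistic enumerative geometry replaces the generic number of complex solutions of a problem by the average number of real ones. We ask whether this average is what one actually observes. For fixed $k$ and $n\to\infty$ we prove that the number of real $k$-flats meeting $(k+1)(n-k)$ random flats of dimension $n-k-1$ in $\RP^n$ is
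\[(1+o(1))\,\delta_{k,n}\]
with probability tending to one, where $\delta_{k,n}$ is the expected degree of B\"urgisser and Lerario.

We then consider $k$-flats tangent to metric spheres in random position, whose average number was computed by Kozhasov and Lerario. On an explicit range of radii the count divided by its average converges to an explicit lognormal law. This law is a point mass exactly at the radius that maximizes the average. Beyond two critical radii the count is exponentially smaller than its average. For all large $k$ these two regimes cover the whole scaling window, apart from the critical radii themselves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flats meeting flats and flats tangent to hypersurfaces}
The Grassmannian $\G(k,n)$ of $k$-flats in $\RP^n$ has dimension $d_{k,n}=(k+1)(n-k)$. Thus finitely many $k$-flats meet $d_{k,n}$ general flats of dimension $n-k-1$, and finitely many are tangent to $d_{k,n}$ general hypersurfaces. The number of real solutions depends on the position of the data. B\"urgisser and Lerario \cite{BL} proposed to put the data in \emph{random position}, that is, to move each piece by an independent uniform element of $O(n+1)$. For the incidence problem the resulting average is their \emph{expected degree} $\delta_{k,n}$.

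Kozhasov and Lerario \cite{KL} expressed the average number $\tau_k$ of $k$-flats tangent to convex hypersurfaces in terms of $\delta_{k,n}$ and intrinsic volumes. For metric spheres of radius $r$ their formula reads
\begin{equation}\label{eq:KL}
\tau_k=\delta_{k,n}\left(\frac{2\Gamma(\frac{n+1}{2})}{\Gamma(\frac{k+2}{2})\Gamma(\frac{n-k+1}{2})}(\cos r)^k(\sin r)^{n-k-1}\right)^{d_{k,n}}.
\end{equation}

An average can stand in for a generic count only if the count is usually close to it. This is not automatic. For fixed $k\ge1$ the number $\delta_{k,n}$ grows exponentially in $n$, and the maximal number of real solutions is exponentially larger still \cite{LM,So}. The average might therefore be carried by rare configurations.

\subsection{Probabilistic enumerative geometry beyond the average}
Our first result says that Schubert's conservation of number holds asymptotically over the reals (Theorem \ref{thm:flats}).

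\begin{thmi}[The law of large numbers]
Fix $k\ge1$, and let $N$ be the number of real $k$-flats meeting $d_{k,n}$ flats of dimension $n-k-1$ in random position. Then
\[
\E\left(\frac{N}{\delta_{k,n}}-1\right)^2=O\left(\frac{\log^3n}{\sqrt n}\right).
\]
\end{thmi}

For spheres, \eqref{eq:KL} tends to zero if $\sqrt n\cos r$ tends to $0$ or $\infty$. The radii of interest are therefore those with $\sqrt n\cos r\to t\in(0,\infty)$.

\begin{defi}[Admissible parameter]\label{def:adm}
A number $t>0$ is \emph{admissible} for $k$ if there is $\epsilon>0$ such that, with $u$ uniform on $S^k$,
\[
h_t(q):=(1-q)^{-k/2}\,\E_u\exp\left(t^2\,\frac{\sqrt q\,u_1-q}{1-q}\right)\le1-\epsilon q\qquad(0\le q<1).
\]
\end{defi}

Put
\begin{equation}\label{eq:ab}
\alpha=\frac{t^2-k-1}{\sqrt{k+1}},\qquad \beta=-\frac1{\sqrt{k+1}}.
\end{equation}
The next two statements are proved in Proposition \ref{prop:adm} and Theorems \ref{thm:spheres} and \ref{thm:few}.

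\begin{propi}[The admissible range]
The admissible $t$ form an open subset of $\{|\alpha|<1\}$ that contains $\sqrt k$. For all sufficiently large $k$ this subset equals $\{|\alpha|<1\}$.
\end{propi}

\begin{thmi}[The limit law for tangent flats]
Fix $k\ge1$. Let $N$ be the number of $k$-flats tangent to $d_{k,n}$ spheres of radius $r_n$ in random position, where $\sqrt n\cos r_n\to t>0$.
\begin{enumerate}
\item If $t$ is admissible, then $N/\tau_k$ converges in distribution to $e^{\sigma\zeta-\sigma^2/2}$, where $\zeta$ is standard normal and
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{(k+1)^2}{2}\sum_{\ell\ge2}\frac{(\alpha^\ell-\beta^\ell)^2}{\ell}.
\end{equation}
Moreover $\E N^2/\tau_k^2\to e^{\sigma^2}$. One has $\sigma=0$ if and only if $t=\sqrt k$.
\item If $|\alpha|>1$, there is $c>0$ such that $N\le e^{-cn}\tau_k$ with probability at least $1-e^{-cn}$ for large $n$.
\end{enumerate}
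\end{thmi}

\begin{example}[Lines tangent to spheres]
The value $t=\sqrt k$ corresponds to the radius that maximizes \eqref{eq:KL}. For $k=1$ the maximum is evaluated in \cite{KL}. It is used there to show that \emph{some} configurations of $2n-2$ spheres in $\RP^n$ have more tangent lines than the bound $3\cdot2^{n-1}$ for Euclidean spheres \cite{ST}. By the theorem, all but a vanishing fraction of the configurations of that radius have
\[
(1+o(1))\,\frac{e^2}{3\pi^{3/2}\sqrt n}\left(\frac{2\pi}{e}\right)^n
\]
common tangent lines.
\end{example}

\begin{remark}[What is not covered]
Our estimates are not uniform in $k$, and among convex hypersurfaces we treat only spheres. We make no claim for $|\alpha|=1$, nor for the non-admissible $t$ with $|\alpha|<1$ that occur for small $k$.
\end{remark}

\subsection{Relation with self-shrinkers and covariance matrices}
Each of our conditions requires a small random matrix to lie on a fixed hypersurface $\Sigma$, which is either a determinantal cone or a round sphere. We reduce the correlation between two solutions to a function of one variable, an average of Gaussian areas of $\Sigma$. The determinantal cone and the sphere of radius $\sqrt k$ are self-shrinkers of the mean curvature flow. A monotonicity formula then gives the bound needed to show that two typical solutions are nearly orthogonal.

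The second moment also involves two large correlated Jacobians, which we estimate only up to polynomial factors. To remove this loss we drop one condition and study the resulting curve of solutions. We find that $N$ is nearly quadratic in each condition, and hence nearly a function of the sample covariance matrix of the data. In the incidence problem $N$ is independent of that matrix, so it is nearly constant. For spheres we identify the function.

\subsection{Related work}
The asymptotics of $\delta_{k,n}$ for fixed $k$ are known from \cite{BL,LM}, and \cite{BBLM} develops a general calculus of such averages. These works concern first moments. Concentration of the number of real zeros of Gaussian polynomial systems in many variables was proved by Wschebor \cite{Ws} and Subag \cite{Su}. Our equations are not Gaussian fields and their gradients have rank one, so those results do not apply.

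Lognormal limits for numbers of solutions are familiar from random constraint satisfaction. The closest example is the symmetric perceptron \cite{ALS}, which is studied in \cite{PX} by adding one constraint at a time. Section \ref{sec:spheres} parallels the study of likelihood ratios for spiked covariance in \cite{OMH}. The computation in Lemma \ref{lem:shrink} is that of Colding and Minicozzi \cite[Section 7]{CM}, and the minimality of the determinantal cone is due to Tkachev \cite{Tk}.

\section{Preliminaries}
Throughout, $k\ge1$ is fixed, $n$ is large, and
\[
m=k+1,\qquad p=n-k,\qquad \nu=n+1,\qquad d=mp,\qquad D=(p!)^{m/2}.
\]
The constants $c,C>0$ do not depend on $n$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms and for volumes. The symbol $\E_u$ denotes the average over $u\in S^{m-1}$.

\subsection{Metrics \& volumes}
We view a $k$-flat as an $m$-plane $\Lambda\subset\R^\nu$ with an orthonormal frame $X\in\R^{\nu\times m}$. Tangent vectors at $\Lambda$ are matrices $Z\in\R^{\nu\times m}$ with $X^TZ=0$, and their length is $|Z|$. Stirling's formula gives $|\G(k,n)|=n^{O(1)}(2\pi)^{d/2}/D$.

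For two planes $\Lambda,\Lambda'$ choose frames with $X^TX'=R=\operatorname{diag}(r_1,\dots,r_m)$, $r_a\ge0$. Put
\[
b_a=1-r_a^2,\qquad b=\max_ab_a,\qquad \bar b=(b_1\cdots b_m)^{1/m}.
\]
An $m\times m$ corner $U$ of a uniform element of $O(\nu)$ has density at most $\nu^C\det(I-UU^T)^{(\nu-2m-1)/2}$. Hence for independent uniform planes the density of $(b_1,\dots,b_m)$ is at most
\begin{equation}\label{eq:jacobi}
n^C\,\bar b^{\,m(p-m-1)/2}\,b^{m(m-1)/2}\prod_a(1-b_a)^{-1/2}.
\end{equation}

For invertible $T$, the map $u\mapsto Tu/|Tu|$ carries $|\det T|\,|Tu|^{-m}du$ to the uniform measure $du$. So if $B$ is positive definite with eigenvalues $b_a$, then
\begin{equation}\label{eq:sph}
\begin{aligned}
\E_u(u^TBu)^{-m/2}&=\bar b^{-m/2},\\
\E_u(u^TBu)^{-1/2}&\le\bar b^{-1/2}\min\{1,C(\bar b/b)^{1/8}\}.
\end{aligned}
\end{equation}
The first bound in the second line is Jensen's inequality. For the other, take the first axis along a top eigenvector and write $(u^TBu)^{-1/2}\le(bu_1^2)^{-1/8}(u^TBu)^{-3/8}$. Then apply Cauchy--Schwarz and Jensen, using $3/4\le m/2$.

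\subsection{Probabilistic setup}
Let $A_1,\dots,A_d$ be independent copies of a random $s\times\nu$ matrix $A$, and let $\Sigma=\{f=0\}\subset\R^{s\times m}$. We denote by $N$ the number of planes $\Lambda$ with $A_iX\in\Sigma$ for all $i$. We use three models.
\begin{itemize}
\item[(F)] $s=m$, $A$ is standard Gaussian, and $f(M)=\det M$.
\item[(S)] $s=1$, $A$ is uniform on the sphere of radius $\sqrt\nu$, and $f(M)=|M|^2-t^2$.
\item[(G)] $s=1$, $A$ is standard Gaussian, and $f(M)=|M|^2-t^2$.
\end{itemize}
In (F) the condition says that $\Lambda$ meets the uniform flat $\ker A$, so $\E N=\delta_{k,n}$. In (S) it says that $\Lambda$ is tangent to the sphere $\{(Ax)^2=t^2|x|^2\}$, whose radius satisfies $\cos r=t/\sqrt\nu$, so $\E N=\tau_k$. Model (G) is auxiliary. We allow $t$ to depend on $n$ and converge to a positive limit. All estimates will be uniform near that limit.

At a smooth point $M\in\Sigma$ the unit normal is $vu^T$ with $|u|=|v|=1$. In (F), $u$ and $v$ span the kernels of $M$ and $M^T$. In the other models $v=1$ and $u=M^T/t$. Let
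\[
\Theta=(2\pi)^{-\dim\Sigma/2}\int_\Sigma e^{-|M|^2/2}
\]
be the Gaussian area of $\Sigma$, and let $\mu$ be the corresponding probability measure on $\Sigma$. It is invariant under $O(s)\times O(m)$.

In (S), the restriction $z$ of $A$ to a subspace of dimension $l\le4m$ has density proportional to $(1-|z|^2/\nu)_+^{(\nu-l-2)/2}$. Expanding the logarithm shows that its ratio $\varpi(|z|^2)$ to the Gaussian density satisfies
\begin{equation}\label{eq:DF}
\varpi(x)\le1+C/n,\qquad|\varpi(x)-1-Q_l(x)/\nu|\le C(1+x^4)/n^2,
\end{equation}
where $Q_l$ is a quadratic polynomial that does not depend on $n$.

\subsection{Integral geometry}
For $j\in\{d-1,d\}$ let $\Gamma_j$ be the set of solutions of the first $j$ conditions. The singular locus of $\Sigma$ is empty or has codimension $4$ in $\R^{s\times m}$. So almost surely it is avoided, and by Sard's theorem $\Gamma_j$ is a compact transverse intersection. B\'ezout's theorem gives $N\le e^{n^C}$.

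For $\Lambda\ne\Lambda'$, the set of $A$ satisfying the condition at both planes has codimension $2$. The pairs with $\Lambda\cap\Lambda'\ne0$ have codimension $p-m+1>2$. Hence almost surely any two distinct points of $\Gamma_j$ have $\Lambda\cap\Lambda'=0$.

The normalized gradient of the $i$-th condition at $\Lambda$ is $\xi_i=g_iu_i^T$, where $g_i$ is the projection of $A_i^Tv_i$ to $\Lambda^\perp$. Put $J=|\xi_1\wedge\dots\wedge\xi_j|$. Let $\delta_\Sigma$ be the surface measure of $\Sigma$, viewed as a generalized function, and set
\[
\omega_\Lambda(A)=\delta_\Sigma(AX),\qquad\omega_0=\E\,\omega_\Lambda=(1+O(1/n))\,\Theta/\sqrt{2\pi}.
\]
For fixed $\Lambda$, let $\PP^\circ$ be the law under which the $A_i$ are independent with distribution $\omega_\Lambda\PP/\omega_0$. Under $\PP^\circ$ the $\pm u_i$ are uniform and independent of the $g_i$. The $g_i$ are standard Gaussian in $\Lambda^\perp$, except in (S), where they are uniform on the sphere of radius $\sqrt{\nu-t^2}$. With $j=d$, let $\PP^*=J\,\PP^\circ/\E^\circ J$.

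The coarea (Kac--Rice) formula gives, for any nonnegative function $\Phi$ of the data,
\begin{equation}\label{eq:KR1}
\E N=|\G(k,n)|\,\omega_0^d\,\E^\circ J,\qquad\E[N\Phi]=\E N\cdot\E_\Lambda\E^*\Phi.
\end{equation}
For pairs put $\mathsf m_R=\omega_\Lambda\omega_{\Lambda'}\PP/\omega_0^2$. For nonnegative $\Phi$, which may also depend on the two planes, we have
\begin{equation}\label{eq:KR2}
\E\iint_{\Gamma_j\times\Gamma_j,\ \Lambda\ne\Lambda'}\Phi=|\G(k,n)|^2\omega_0^{2j}\;\E_{\Lambda,\Lambda'}\int JJ'\Phi\,d\mathsf m_R^{\otimes j}.
\end{equation}
Primes always refer to $\Lambda'$.

\subsection{Moments of the Jacobian}
\begin{lemma}\label{lem:jac}
Fix $u_i\in S^{m-1}$ and $y_i\in\R^m$ for $i\le j$. Let $z_i\in\R^{p-m}$ be independent, and either all standard Gaussian or all uniform on spheres of radii at most $\sqrt\nu$. If $g_i=(y_i,z_i)$, then for each fixed integer $l\ge1$
\[
\E J^{2l}\le n^CD^{2l}\Big(1+\sum_i|y_i|^2\Big)^{lm^2}.
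\]
Moreover, for every event $\mathcal E$,
\begin{equation}\label{eq:first}
\E^\circ J=n^{O(1)}D,\qquad\E N=n^{O(1)}\Theta^d,\qquad\PP^*(\mathcal E)\le n^C\,\PP^\circ(\mathcal E)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Take first $j=d$ and Gaussian $z_i$. Let $D_a=\operatorname{diag}(u_{1a},\dots,u_{da})$, so that $\sum_aD_a^2=I$. The matrix with rows $\xi_i$ has $m^2$ deterministic columns, each of squared length at most $\sum|y_i|^2$. Its other columns form $p-m$ blocks $(D_1\gamma,\dots,D_m\gamma)$, with independent Gaussian vectors $\gamma\in\R^d$.

Reveal these blocks one at a time. Let $\Pi$ be the projection orthogonal to the blocks already revealed. Unless $J=0$, it has rank $mi$, where $i$ runs through $p,p-1,\dots,m+1$. By the inequality of the means, the next block contributes to $J^2$ a factor at most $(\gamma^TB\gamma/m)^m$, where $B=\sum_aD_a\Pi D_a$. Here $0\le B\le I$ and $\tr B=mi$. Gaussian integration by parts gives
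\[
\E(\gamma^TB\gamma)^{q+1}\le(mi+2q)\,\E(\gamma^TB\gamma)^q.
\]
So the $l$-th moment of the factor is at most $i^{ml}e^{ml^2/i}$. Multiplying over $i$ proves the bound.

For spherical $z_i$, the moment is an even convex function of each radius, hence nondecreasing. By Jensen's inequality it is at most the moment for Gaussian vectors multiplied by $1+C/n$, which costs a constant factor. For $j=d-1$, append an independent row $gu^T$ with $g$ Gaussian and $u$ uniform. If $|Z|=1$, then $\E|g^TZu|\ge c\,\E_u|Zu|^2=c/m$. Thus $J$ is at most a constant times the conditional mean of the absolute determinant, and Jensen's inequality applies again.

In the Gaussian models the $\xi_i$ have covariance $I/m$ under $\PP^\circ$, so $\E^\circ J^2=d!/m^d\ge D^2/(d+1)^m$. Together with the bound for $\E^\circ J^4$ and H\"older's inequality, this gives $\E^\circ J=n^{O(1)}D$. In (S) the mean changes by a factor $(1+O(1/n))^d$. The rest of \eqref{eq:first} follows from \eqref{eq:KR1} and Cauchy--Schwarz.
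\end{proof}

\section{The two-point function}
Let $\phi_R(M,M')$ be the Mehler kernel: for Gaussian $A$, it is the density of $(AX,AX')$ with respect to the product of its marginals. It is the product, over the columns $x,x'$ of $M,M'$ and the corresponding $r=r_a$, of
\[
(1-r^2)^{-s/2}\exp\frac{2r\langle x,x'\rangle-r^2|x|^2-r^2|x'|^2}{2(1-r^2)}.
\]
Locally uniformly for complex $|r_a|<1$ it is $O(e^{(|M|^2+|M'|^2)/4})$, and so are its derivatives in $R$. Its Taylor term of order $l$ is $\frac1{l!}\langle H_l(M),R^{\otimes l}H_l(M')\rangle$, where $H_l$ is the Hermite tensor of degree $l$. Define
\[
K(R)=\iint\phi_R\,d\mu\,d\mu,\qquad h(q)=\sqrt{1-q}\;K(\sqrt q\,I).
\]
For spheres $h$ is the function $h_t$ of Definition \ref{def:adm}. Our basic hypothesis is
\begin{equation}\tag{H}\label{H}
h(q)\le1-\epsilon q\quad\text{for some $\epsilon>0$ and all }q\in[0,1).
\end{equation}

\begin{lemma}\label{lem:K}
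We have $K\ge1$, and $K(\sqrt q\,I)$ is a power series in $q$ with nonnegative coefficients. Under \eqref{H},
\[
K(R)\le\bar b^{-1/2}\min\{e^{-c|R|^2},\,C(\bar b/b)^{1/8}\}.
\]
\end{lemma}
\begin{proof}
The tensors $\int H_l\,d\mu$ are $O(m)$-invariant. Decompose the tensor spaces orthogonally into irreducible $GL_m$-modules. Such a module has an $O(m)$-fixed vector only if its highest weight is $2\kappa$ for a partition $\kappa$. The matrix coefficient of a fixed unit vector is then the normalized zonal polynomial \cite[Chapter XI]{FK}:
\[
\Phi_\kappa(R^2)=\E_{O\in O(m)}\prod_i\Delta_i(O^TR^2O)^{\kappa_i-\kappa_{i+1}},
\]
where $\Delta_i$ is the $i$-th leading principal minor. Therefore $K(R)=\sum_\kappa c_\kappa\Phi_\kappa(R^2)$ with $c_\kappa\ge0$ and $c_0=1$. This proves the first two claims.

The inequalities of Hadamard and H\"older give $\Phi_\kappa(R^2)\le\E_u\,q_u^{|\kappa|}$, where $q_u=u^TR^2u$. Hence
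\[
K(R)\le\E_uK(\sqrt{q_u}\,I)\le\E_u\frac{1-\epsilon q_u}{\sqrt{1-q_u}}\le\Big(1-\frac{\epsilon|R|^2}{m}\Big)\E_u(1-q_u)^{-1/2}.
\]
The last step holds because the two factors are monotone in $q_u$ in opposite directions. Now apply \eqref{eq:sph} to $I-R^2$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Hypothesis \eqref{H} holds for the determinantal cone and for the sphere of radius $\sqrt k$. Whenever \eqref{H} holds, $\Theta>1$.
\end{lemma}
\begin{proof}
Fix $y\in\Sigma$ and $0\le\rho<1$. Put $\tau=1-\rho^2$, $l=\dim\Sigma$ and $z=x-\rho y$ for $x\in\Sigma$, and write
\[
[\Phi]=(2\pi\tau)^{-l/2}\int_\Sigma\Phi\,e^{-|z|^2/2\tau}dx,\qquad F_y(\rho)=[1].
\]
Then $h(\rho^2)=\Theta^{-1}\int F_y(\rho)\,d\mu(y)$. At smooth points $y$ we have $F_y(\rho)\to1$ as $\rho\to1$. So Fatou's lemma and \eqref{H} give $1/\Theta\le1-\epsilon$.

For both hypersurfaces in the statement the mean curvature vector equals $-x^\perp$. This is clear for the sphere. On the cone $x^\perp=0$. The mean curvature also vanishes there, because right multiplication by $I-2uu^T$ preserves the cone, fixes a smooth point with kernel $u$, and reverses its normal. Thus $\int\operatorname{div}_\Sigma W=\int\langle W,x^\perp\rangle$ for rapidly decaying fields $W$. The singular set has codimension $3$ in $\Sigma$ and contributes no boundary term.

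Let $V=\rho x-y=\rho z-\tau y$. Differentiation, and the last identity for $W=e^{-|z|^2/2\tau}V$, give
\[
\tau F_y'=\big[l\rho-\langle z,V\rangle/\tau\big],\qquad0=\big[l\rho-\langle z-z^\perp,V\rangle/\tau-\langle x^\perp,V\rangle\big].
\]
Subtracting and using $\tau x-z=-\rho V$, we get $F_y'=-\rho\tau^{-2}[\,|V^\perp|^2]$. So $h$ is nonincreasing, with $h(0)=1$. Moreover $h'(0)=-\frac12\iint|y^\perp|^2d\mu(x)d\mu(y)<0$, where the normal component is taken at $x$. This implies \eqref{H}.
\end{proof}

\begin{prop}\label{prop:adm}
The admissible $t$ form an open subset of $\{|\alpha|<1\}$ containing $\sqrt k$, on which $\epsilon$ can be chosen locally uniformly. For large $k$ this subset equals $\{|\alpha|<1\}$.
\end{prop}
\begin{proof}
Expanding at $q=0$ gives $h_t'(0)=(\alpha^2-1)/2$. By Laplace's method $h_t(q)\to1/\Theta$ as $q\to1$, locally uniformly in $t$. Thus $(1-h_t(q))/q$ is continuous on $(0,\infty)\times[0,1]$, and $t$ is admissible exactly when it is positive for all $q$. With Lemma \ref{lem:shrink} this proves the first assertion.

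Put $\theta=t^2/m$. The number $K(\sqrt qI)$ is the ratio, at $t^2$, of the density of $|M'|^2$ given $|M|=t$ to its unconditional density. Hence $h_t(q)=p_q(0)/p_0(0)$, where $p_q$ is the density of
\[
\frac1{\sqrt{2m}}\sum_{a=1}^m\Big(2\sqrt{q\theta}\,\zeta_a+\sqrt{1-q}\,(\zeta_a^2-\theta)\Big)
\]
and the $\zeta_a$ are independent standard normal.

Let $m\to\infty$ with $|\alpha|\le1$. The mean is $-\alpha\sqrt{(1-q)/2}$ and the variance tends to $1+q$. The characteristic function of each summand is at most $(1+c\xi^2)^{-1/4}$ in modulus, uniformly in $q$. By Fourier inversion, uniformly in $q\in[0,1]$ and $|\alpha|\le1$,
\[
\log h_t(q)=\psi(q)+o(1),\qquad\psi(q)=\frac{\alpha^2q}{2(1+q)}-\frac12\log(1+q).
\]
The series $K(\sqrt qI)$ has nonnegative coefficients, so it is uniformly bounded for complex $|q|\le1/2$. By Vitali's theorem the first two derivatives converge uniformly near $0$ as well.

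If $\alpha^2\le3/4$, then $\psi'(0)\le-1/8$. If $3/4\le\alpha^2<1$, then $\psi''(0)=\frac12-\alpha^2\le-1/4$, while $h_t'(0)<0$. In both cases $h_t<1$ on a fixed interval $(0,q_0]$ for large $m$. On $[q_0,1]$ the function $\psi$ is uniformly negative.
\end{proof}

\section{The curve of solutions}
In this section we work in any of the three models and assume \eqref{H}. Write $\Gamma=\Gamma_{d-1}$. The last condition contributes to $N$ with an intensity along $\Gamma$ that is bounded above and below, since $\E|g^TZu|\asymp1$ for $|Z|=1$. Thus $\E[N\mid\Gamma]\asymp|\Gamma|$ and
\begin{equation}\label{eq:length}
c(\E N)^2\le\E|\Gamma|^2\le C\,\E N^2.
\end{equation}

\subsection{Pairs of points}
Let $A_0$ be the restriction of $A$ to $\Lambda+\Lambda'$. In the Gaussian models the density of $(M,M')=(AX,AX')$ is a constant times $\bar b^{-sm/2}e^{-|A_0|^2/2}$, and $2|A_0|^2\ge|M|^2+|M'|^2$. Together with \eqref{eq:DF} this shows, in all models, that $\mathsf m_R$ has mass at most $(1+C/n)K(R)$ and that
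\[
\mathsf m_R(|A_0|>x)\le C\bar b^{-sm/2}e^{-x^2/4}.
\]
Since $K\ge1$, each moment of $|A_0|$ is at most $CK(R)\log^C(e/\bar b)$. Conditionally on the restrictions $A_{i,0}$, Lemma \ref{lem:jac} applies to $J$ and to $J'$. Therefore, for fixed $l$,
\begin{equation}\label{eq:JJ}
\int(JJ')^l\,d\mathsf m_R^{\otimes j}\le n^CD^{2l}K(R)^j\log^C(e/\bar b).
\end{equation}
By \eqref{eq:first}, the prefactor in \eqref{eq:KR2} is at most $n^C(\E N)^2/D^2$.

\begin{prop}\label{prop:pairs}
For $j\in\{d-1,d\}$ and $0<\varrho<1$,
\[
\E\iint_{\Gamma_j\times\Gamma_j,\ \Lambda\ne\Lambda'}\mathbf 1\{|R|^2\ge\varrho\}\le n^Ce^{-cn\varrho}(\E N)^2.
\]
\end{prop}
\begin{proof}
Combine \eqref{eq:KR2}, \eqref{eq:JJ} and \eqref{eq:jacobi}. Use the second bound of Lemma \ref{lem:K} for $4m(m+1)+8$ of the factors $K(R)$, and the first bound for the others. Apart from the factor $n^Ce^{-cn\varrho}(\E N)^2\prod(1-b_a)^{-1/2}$, the integrand is at most
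\[
\bar b^{\,(d-j)/2}\,(\bar b/b)\,b^{-m}\log^C(e/\bar b)\le C\,b^{(d-j)/2-m}\log^C(e/b).
\]
For $j=d-1$ the resulting integral over $[0,1]^m$ is finite. For $j=d$ and any fixed $C_1$, the integral over $\{b\ge e^{-n^{C_1}}\}$ is polynomial in $n$.

It remains to count the pairs of solutions with $b<\eta^2:=e^{-n^{C_1}}$. Near $\Lambda$, write the equations as $F_i(Z)=f(A_i(X+Z)(I+Z^TZ)^{-1/2})$. For $|Z|\le1$, the first two derivatives of $F=(F_i)$ are bounded by $W=C(d+\sum|A_i|^m)$. A second solution with $b<\eta^2$ forces a singular value of $DF(0)$ to be at most $C\eta W$. Hence
\[
J\prod_i|\nabla f(A_iX)|=|\det DF(0)|\le C\eta W^d.
\]
The measure $\delta_\Sigma/|\nabla f|$ has finite Gaussian moments. For the cone this holds because the measure is homogeneous and a Gaussian determinant has bounded density. By the coarea formula, the expected number of such $\Lambda$ is at most
\[
C\eta\,|\G(k,n)|\;\E\Big[W^d\prod_i\frac{\omega_\Lambda(A_i)}{|\nabla f(A_iX)|}\Big]\le\eta\,e^{n^C}.
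\]
Since $N\le e^{n^C}$, these pairs contribute at most $1$ when $C_1$ is large. Finally $1\le e^{-cn}(\E N)^2$, because $\Theta>1$.
\end{proof}

\subsection{Pairs of tangent directions}
Let $Z$ be a unit tangent vector of $\Gamma$ at $\Lambda$. Let $P$ and $\Pi$ be the orthogonal projections onto $\Lambda$ and $\operatorname{im}Z$. For two points of $\Gamma$ define their \emph{overlap} $\mathsf o\ge0$ by
\[
\mathsf o^2=\langle P+\Pi,P'+\Pi'\rangle.
\]
Note that $\langle P,P'\rangle=|R|^2$. Let $\Q$ be the probability measure given by $\E_\Q\Phi=\E\iint_{\Gamma\times\Gamma}\Phi\big/\E|\Gamma|^2$. From now on $\varrho=n^{-1}\log^3n$.

\begin{prop}\label{prop:overlap}
$\E_\Q\,\mathsf o^4\le C\varrho^2$.
\end{prop}
\begin{proof}
Call an event negligible if its $\Q$-probability decays faster than every power of $n$. By Proposition \ref{prop:pairs} and \eqref{eq:length}, the event $|R|^2>\varrho_1:=n^{-1}\log^2n$ is negligible.

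Since $\iint\langle\Pi,P'\rangle^l=\langle\int\Pi^{\otimes l},\int P^{\otimes l}\rangle$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\big(\E_\Q\langle\Pi,P'\rangle^l\big)^2\le\E_\Q\langle\Pi,\Pi'\rangle^l\;\E_\Q\langle P,P'\rangle^l.
\end{equation}
By the case $l=2$, it suffices to show that $\langle\Pi,\Pi'\rangle\le C\varrho$ outside a negligible event.

Let $Z_2,Z_2'$ be the components of $Z,Z'$ with values in $(\Lambda+\Lambda')^\perp$. By \eqref{eq:CS} for large $l$, the event $\langle\Pi,P'\rangle>1/4$ is negligible. A vector $z\perp\Lambda$ has a component in $\Lambda+\Lambda'$ of squared length at most $|P'z|^2/(1-|R|^2)$. Hence $|Z_2|,|Z_2'|>1/2$ outside a negligible event.

Let $\mathcal B$ be the open set of pairs $(Z,Z')$ such that $|Z_2|,|Z_2'|>1/2$ and some vectors in $\operatorname{im}Z_2$ and $\operatorname{im}Z_2'$ make an angle with cosine greater than $\sqrt\varrho$. The orthogonal complements of $\Lambda$ and $\Lambda'$ in $\Lambda+\Lambda'$ have principal cosines $r_a$. So outside $\mathcal B$ and the negligible events above, $\langle\Pi,\Pi'\rangle\le m(\sqrt{\varrho_1}+\sqrt\varrho)^2$. It remains to show that $\mathcal B$ is negligible.

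Fix $\Lambda,\Lambda'$ with $|R|^2\le\varrho_1$. Suppose that $\bar p(Z,Z')$ bounds the density of $(\langle\xi,Z\rangle,\langle\xi',Z'\rangle)$ under $\mathsf m_R$. Consider the volume of the set of $(Z,Z')\in\mathcal B$ on which all $|\langle\xi_i,Z\rangle|$ and $|\langle\xi_i',Z'\rangle|$ are at most $\eta$. Dividing by $(2\eta)^{2d-2}$ and letting $\eta\to0$, Fatou's lemma gives
\begin{equation}\label{eq:inv}
\int_{JJ'>0}\frac{\mathbf 1_{\mathcal B}}{JJ'}\,d\mathsf m_R^{\otimes(d-1)}\le\iint_{\mathcal B}\bar p(Z,Z')^{d-1}\,dZ\,dZ'.
\end{equation}
Here $dZ$ is the surface measure of the unit sphere of $T_\Lambda\G(k,n)$.

We now find $\bar p$. By \eqref{eq:DF} it is enough to consider Gaussian $A$. Symmetrizing $\phi_R$ under $M\mapsto-M$ removes its linear term. So the law of $(\pm u,\pm u')$ under $\mathsf m_R$ is at most $1+C\varrho_1$ times the uniform one. Given $A_0$, the two scalar products are Gaussian. Their variances are $|Z_2u|^2$ and $|Z_2'u'|^2$, and their covariance is $\langle v,v'\rangle\langle Z_2u,Z_2'u'\rangle$.

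Write $Z_2=OT$ and $Z_2'=O'T'$ with orthonormal frames $O,O'$. Put $U=O^TO'$, $\Delta=\det(I-UU^T)$, $w=Tu/|Tu|$ and $w'=T'u'/|T'u'|$. We may take $\bar p=(1+C\varrho_1)p_0/(2\pi)$, where
\[
p_0=\E_{u,u'}\frac{(1-\langle w,Uw'\rangle^2)^{-1/2}}{|Tu|\,|T'u'|}.
\]
Use Jensen's inequality, change variables to $w,w'$, and apply \eqref{eq:sph} twice:
\begin{align*}
|\det T\det T'|\,p_0^m&\le\E_{w,w'}(1-\langle w,Uw'\rangle^2)^{-m/2}\\
&=\E_w(1-|U^Tw|^2)^{-1/2}\le\Delta^{-1/(2m)}.
\end{align*}
On $\mathcal B$ the last bound in \eqref{eq:sph} also gives $p_0\le C\Delta^{-1/2}|\det T\det T'|^{-3/(4m)}$. Using this second estimate for $8m^2$ factors and the first for the rest, we obtain
\[
p_0^{d-1}\le C\,|\det T\det T'|^{2m-p}\,\Delta^{-p/(2m)-4m^2}.
\]

The function $|\det T|^{2m-p}$ is homogeneous in $Z$ of degree $2m^2-d$. Passing to a Gaussian integral, we find
\[
\int|\det T|^{2m-p}dZ=C(2\pi)^{d/2}\prod_{i=0}^{m-1}\E\,\chi_{p-m-i}^{2m-p}\le n^C(2\pi)^{d/2}/D,
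\]
where $\chi_l$ is a chi variable with $l$ degrees of freedom. Under these weights $O,O'$ are independent uniform frames in $\R^{p-m}$. So $U$ has density at most $n^C\Delta^{(p-3m-1)/2}$. On $\mathcal B$ we have $\Delta\le1-\varrho$. Since $m\ge2$, the right side of \eqref{eq:inv} is at most $n^Ce^{Cn\varrho_1-cn\varrho}D^{-2}$.

By Cauchy--Schwarz and \eqref{eq:JJ} with $l=3$,
\[
\int JJ'\mathbf 1_{\mathcal B}\le\Big(\int_{JJ'>0}\frac{\mathbf 1_{\mathcal B}}{JJ'}\Big)^{1/2}\Big(\int(JJ')^3\Big)^{1/2}\le n^Ce^{Cn\varrho_1-cn\varrho}D^2.
\]
By \eqref{eq:KR2} and \eqref{eq:length}, $\mathcal B$ is negligible.
\end{proof}

\subsection{Dependence on one condition}
For $l=2,4$, let $I_l$ be the squared $L^2$-distance from $N$ to the functions of $A_1,\dots,A_d$ that are polynomials of degree less than $l$ in $A_d$.

\begin{prop}\label{prop:inf}
$I_2\le C\varrho\,\E N^2$ and $I_4\le Cn^{-1}\sqrt\varrho\,\E N^2$.
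\end{prop}
\begin{proof}
Fix $\Gamma$ and write $A=A_d$. For $\Lambda\in\Gamma$ put $E=\Lambda\oplus\operatorname{im}Z$ and $\eta=\omega_\Lambda(A)|v^TAZu|$. This generalized function depends only on $z=A|_E$, and $\dim E\le2m$. Let $\pi$ be the polynomial in $z$ of degree less than $l$ such that $\psi=\eta-\pi$ is orthogonal, for the Gaussian measure, to all polynomials of degree less than $l$. The coefficients of $\pi$, and the Gaussian integral of $|\psi|e^{|z|^2/4}$, are uniformly bounded. Applying the coarea formula to $N$ and to $N(N-1)$ gives
\begin{equation}\label{eq:Il}
I_l\le\E\Big(N-\int_\Gamma\pi\Big)^2=\E N+\E\iint_{\Gamma\times\Gamma}\E_A[\psi\psi'].
\end{equation}

Suppose $\mathsf o\le1/4$. For Gaussian $A$, the joint law of $z,z'$ is given by a Mehler kernel whose correlation matrix has norm $\mathsf o$. Its Taylor terms of order less than $l$ are annihilated by $\psi$. Hence $|\E_A[\psi\psi']|\le C\mathsf o^l$.

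In (S), formula \eqref{eq:DF} adds an error $O(n^{-2})$ and the term $\nu^{-1}\E[\psi\psi'Q(|A|_{E+E'}|^2)]$. Here the expectation is Gaussian and $Q$ is quadratic. This expectation is bounded and is Lipschitz in the correlation matrix. For $l=4$ it vanishes at zero correlation, because each monomial of $Q(|z|^2+|z'|^2)$ has degree at most $2$ in one of $z,z'$. So in all models
\[
|\E_A[\psi\psi']|\le\begin{cases}C(\mathsf o^2+1/n),&l=2,\\ C(\mathsf o^4+\mathsf o/n+1/n^2),&l=4.\end{cases}
\]

If $\mathsf o>1/4$, the terms of $\psi\psi'$ that involve $\pi$ or $\pi'$ have expectation $O(1)=O(\mathsf o^l)$. So does $\eta\eta'$ when $|R|\le1/2$. The remaining integral of $\eta\eta'$ counts the pairs of distinct solutions with $|R|>1/2$. By Proposition \ref{prop:pairs} it is at most $e^{-cn}(\E N)^2$, and so is $\E N$. Now apply Proposition \ref{prop:overlap} and \eqref{eq:length} in \eqref{eq:Il}.
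\end{proof}

\section{Flats in random position}
In the Gaussian models put $S=d^{-1}\sum_iA_i^TA_i$. Expand $N$ in Hermite polynomials. Only even degrees in each $A_i$ occur. Let $N_\ell$ be the part of the expansion that has degree $2$ in exactly $\ell$ of the $A_i$ and degree $0$ in the others. Since $N$ is symmetric in the $A_i$,
\begin{equation}\label{eq:levels}
\Big\|N-\sum_\ell N_\ell\Big\|_2^2\le dI_4,\qquad\sum_\ell\ell\,\|N_\ell\|_2^2\le dI_2.
\end{equation}

\begin{prop}\label{prop:wishart}
In models \textup{(F)} and \textup{(G)}, under \eqref{H},
\[
\big\|N-\E[N\mid S]\big\|_2^2\le C\,\frac{\log^3n}{\sqrt n}\,\E N^2.
\]
\end{prop}
\begin{proof}
The function $N$ is invariant under left multiplication of each $A_i$ by $O(s)$. So there is a symmetric $\ell$-linear form $T$ on symmetric matrices such that
\[
N_\ell=\sum_{i_1,\dots,i_\ell\ \text{distinct}}T(A_{i_1}^TA_{i_1}-sI,\dots,A_{i_\ell}^TA_{i_\ell}-sI).
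\]
Its squared norm is $2^\ell\ell!\,|T|^2\prod_{i=0}^{\ell-1}s(d-i)$.

Let $W_\ell$ be the Hermite component of total degree $2\ell$ of the polynomial $d^\ell T(S,\dots,S)$. It is invariant under $O(sd)$ acting on the stacked rows, so it is a function of $S$. Terms with a repeated index have degree at least $4$ in that index. Hence $W_\ell-N_\ell\perp N_\ell$.

Let $\iota$ be the identity tensor of $\R^{sd}$. By Wick's formula,
\[
\|W_\ell\|_2^2=\sum_{\pi\in\mathfrak S_{2\ell}}\langle T,\pi T\rangle\langle\iota^{\otimes\ell},\pi\iota^{\otimes\ell}\rangle\le2^\ell\ell!\,|T|^2\prod_{i=0}^{\ell-1}(sd+2i).
\]
Indeed, the second factors are nonnegative and add up to $2^\ell\ell!\,\E\chi_{sd}^{2\ell}$. Therefore $\|W_\ell-N_\ell\|_2^2\le C\ell^2d^{-1}\|N_\ell\|_2^2$ for $\ell\le\sqrt d$. Different total degrees are orthogonal, so \eqref{eq:levels} gives
\[
\Big\|N-\sum_{\ell\le\sqrt d}W_\ell\Big\|_2^2\le C\big(dI_4+\sqrt d\,I_2\big).
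\]
Proposition \ref{prop:inf} completes the proof.
\end{proof}

\begin{thm}\label{thm:flats}
For fixed $k\ge1$, the number $N$ of real $k$-flats meeting $d_{k,n}$ flats of dimension $n-k-1$ in random position satisfies
\[
\operatorname{Var}N\le Cn^{-1/2}(\log n)^3\,\delta_{k,n}^2.
\]
\end{thm}
\begin{proof}
We are in model (F), where \eqref{H} holds by Lemma \ref{lem:shrink}. Stack the $A_i$ into one Gaussian matrix $\mathbf A$. Incidence is preserved by linear changes of coordinates, so $N(\mathbf A)=N(\mathbf AS^{-1/2})$. The matrix $\mathbf AS^{-1/2}$ is independent of $S$. Hence $\E[N\mid S]=\delta_{k,n}$, and Proposition \ref{prop:wishart} reads
\[
\operatorname{Var}N\le Cn^{-1/2}(\log n)^3\,(\operatorname{Var}N+\delta_{k,n}^2).
\]
For large $n$ the variance on the right can be absorbed on the left.
\end{proof}

\section{The case of spheres}\label{sec:spheres}
In this section $t$ converges to an admissible value. We first compute $\E[N\mid S]$ in model (G), and then pass to (S).

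\subsection{Linear spectral statistics}
Let $G$ be the $d\times\nu$ matrix with rows $A_i$, and let $\lambda_i$ be the eigenvalues of $S=G^TG/d$. Recall $\alpha,\beta$ from \eqref{eq:ab} and put $\theta=t^2/m=1-\alpha\beta$. The Marchenko--Pastur law of ratio $1/m$ is
\[
d\MP=\frac{2\sin^2\vartheta}{\pi\lambda}\,d\vartheta,\qquad\lambda=|1-\beta e^{i\vartheta}|^2,\quad0\le\vartheta\le\pi.
\]
The function $a(\lambda)=\theta^{-1}|1-\alpha e^{i\vartheta}|^2$ is affine in $\lambda$. It is positive on the support because $|\alpha|<1$. For real $|x_l|<1$, the Askey--Wilson integral with $q=0$ gives
\[
\frac2\pi\int_0^\pi\frac{\sin^2\vartheta\,d\vartheta}{\prod_{l=1}^3|1-x_le^{i\vartheta}|^2}=\prod_{l<l'}\frac1{1-x_lx_{l'}}.
\]
Consequently
\begin{equation}\label{eq:moments}
\int(1,\lambda,\lambda^{-1})\,\frac{d\MP}{a(\lambda)}=\Big(1,\ \theta,\ \frac m{k\theta}\Big).
\end{equation}

Fix a contour $\gamma$ surrounding the support, so close to it that $\lambda$ and $a(\lambda)$ have positive real part on and inside $\gamma$. Fix a smooth cutoff $\kappa$ supported inside $\gamma$ and equal to $1$ on an open interval $\mathcal I$ containing the support. For $\varphi$ holomorphic on and inside $\gamma$, put
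\[
\mathcal X(\varphi)=\sum_i(\kappa\varphi)(\lambda_i)-\nu\int\varphi\,d\MP,\qquad\Xi=\oint_\gamma\big|\mathcal X\big((z-\cdot)^{-1}\big)\big|\,|dz|.
\]
By Cauchy's formula $|\mathcal X(\varphi)|\le\Xi\sup_\gamma|\varphi|$.

We use two results of Bai and Silverstein \cite[Lemma 1.1 and Theorem 1.1]{BS}, in the real Gaussian case. First, $\Xi$ is tight. Second, if $\varphi=\sum_\ell\varphi_\ell\cos\ell\vartheta$ on the support, then $\mathcal X(\varphi)$ is asymptotically normal with variance $\frac12\sum_\ell\ell\varphi_\ell^2$. Centering with the ratio $1/m$ in place of $\nu/d$ only adds a bounded deterministic term.

As a function of $G$, the variable $\Xi$ is $C$-Lipschitz, by the Hoffman--Wielandt inequality for singular values. So it has uniformly subgaussian tails. Together with the concentration of the extreme singular values, this shows that
\[
\mathcal G=\{\text{all }\lambda_i\in\mathcal I,\ \Xi<n^{1/8}\}
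\]
has probability at least $1-e^{-n^c}$.

From now on
\begin{equation}\label{eq:phi}
\varphi(\lambda)=\frac m2\log\frac{\lambda}{a(\lambda)}=\frac m2\log\theta+m\sum_{\ell\ge1}\frac{\alpha^\ell-\beta^\ell}{\ell}\cos\ell\vartheta.
\end{equation}

\begin{prop}\label{prop:G}
In model \textup{(G)} there are bounded constants $c_n$ such that $N/\E N-c_ne^{\mathcal X(\varphi)}\to0$ in $L^2$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to finitely many statistics.} Let $L=\E[N\mid S]/\E N$. By orthogonal invariance $L$ depends only on the spectrum. By \eqref{eq:KR1} it is the density of the law of the spectrum under $\PP^*$, with $\Lambda=\R^m$, relative to its law under $\PP$.

Write $G/\sqrt d=(Y,VS_{22}^{1/2})$, where $V$ has $p$ orthonormal columns. Put $W=V^TY$ and
\[
w=\big(S_{11},(S^{-1})_{11}\big)=\big(Y^TY,(Y^TY-W^TW)^{-1}\big).
\]
The Jacobian $J$ is $(\det S_{22})^{m/2}$ times a function of $(Y,V)$ that is invariant under $V\mapsto VO$. So under $\PP^*$ the matrix $d\,S_{22}$ is Wishart with $d+m$ degrees of freedom and is independent of $(Y,V)$. Given $w$, the law of $W$ is invariant under left rotations.

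The same description holds under the law $\PP_0$ for which the whole matrix $d\,S$ is Wishart with $d+m$ degrees of freedom. Thus the law of $S$ given $w$ is one and the same weakly continuous kernel under $\PP^*$ and $\PP_0$. The density of $\PP_0$ with respect to $\PP$ is proportional to $(\det S)^{m/2}$.

Under $\PP^\circ$, the matrix $Y^TY$ is an average of $d$ independent bounded matrices with mean $\theta I$, and $V$ is uniform and independent of $Y$. Hence $w$ lies in
\[
\mathcal W=\{|w-w_0|\le n^{-1/4}\},\qquad w_0=\Big(\theta I,\frac m{k\theta}I\Big),
\]
with probability at least $1-e^{-n^c}$. By \eqref{eq:first} the same holds under $\PP^*$.

Let $F(w\mid\lambda)$ be the density of $(X^TSX,X^TS^{-1}X)$ for a uniform frame $X$, given the spectrum. Step 2 shows that it is jointly continuous and bounded for spectra in $\mathcal G$. Under $\PP_0$ the density of $w$ is continuous and positive near $w_0$, since $W^TW$ and $Y^TY-W^TW$ are independent Wishart matrices up to scale. So Bayes' formula holds at every $w\in\mathcal W$, and on $\mathcal G$
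\begin{equation}\label{eq:mix}
L=(\det S)^{m/2}\int_{\mathcal W}F(w\mid\lambda)\,d\pi(w)+L',\qquad L'\ge0,\quad\E L'\le e^{-n^c}.
\end{equation}
Here $\pi$ is a positive measure that does not depend on the spectrum.

\emph{Step 2: a local limit theorem.} Let $\zeta_i\in\R^m$ be independent standard Gaussian vectors. Conditioned on $\sum\zeta_i\zeta_i^T=\nu I$, they are the rows of $\sqrt\nu X$. So up to a constant, $F(w\mid\lambda)$ is the density at $\nu(I,w)$ of
\[
\Upsilon=\sum_{i=1}^\nu(1,\lambda_i,\lambda_i^{-1})\otimes\zeta_i\zeta_i^T.
\]
For $w\in\mathcal W$ choose $H(\lambda)=H_0+\lambda H_1+\lambda^{-1}H_2$, with symmetric coefficients, such that
\[
\int(1,\lambda,\lambda^{-1})\otimes H(\lambda)^{-1}d\MP=(I,w).
\]
The left side is the gradient of $\int\log\det H\,d\MP$, whose Hessian is negative definite. By \eqref{eq:moments} and the inverse function theorem there is a solution $H=aI+O(n^{-1/4})$.

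Now give $\zeta_i$ the covariance $H(\lambda_i)^{-1}$. The original density of $\Upsilon$ at $\nu(I,w)$ equals the new one times $\prod_i\det H(\lambda_i)^{-1/2}$, times a factor that does not depend on the spectrum.

On $\mathcal G$ the new mean of $\Upsilon$ is $\nu(I,w)+O(n^{1/8})$. Its covariance is $\nu(\Sigma_0+o(1))$ for a fixed positive definite $\Sigma_0$. For $B(\lambda)=B_0+\lambda B_1+\lambda^{-1}B_2$ we have $\sum_i|B(\lambda_i)|^2\ge c\nu|B|^2$. Hence $|B(\lambda_i)|\ge c|B|$ for a positive fraction of the indices. The characteristic function of $\Upsilon$ is therefore at most $(1+c|B|^2)^{-cn}$ in modulus, both before and after the change of covariance.

Fourier inversion now gives the continuity claimed in Step 1. It also shows that the new density at $\nu(I,w)$ is $(1+o(1))\det(2\pi\nu\Sigma_0)^{-1/2}$, uniformly on $\mathcal G\times\mathcal W$. Finally,
\[
|\mathcal X(\log\det H-m\log a)|\le Cn^{-1/4}\,\Xi=o(1)\quad\text{on }\mathcal G.
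\]
So \eqref{eq:mix} becomes $L=(1+o(1))c_ne^{\mathcal X(\varphi)}+L'$ on $\mathcal G$. The constants $c_n$ are bounded, because $\E L=1$ and $\mathcal X(\varphi)$ is tight.

\emph{Step 3: the exceptional event.} Let $\mathcal E=\mathcal G^c\cup\{L'>1/n\}$, so that $\PP(\mathcal E)\le e^{-n^c}$. By \eqref{eq:levels} and Proposition \ref{prop:inf}, $N$ is within $o(\|N\|_2)$ of $\sum_{\ell\le\log^4n}N_\ell$. By Gaussian hypercontractivity this sum has $L^4$-norm at most $3^{\log^4n}\|N\|_2$. Hence $\E[N^2\mathbf 1_{\mathcal E}]=o(\E N^2)$.

Put $v_n=\E N^2/(\E N)^2$. The event $\mathcal E$ depends only on $S$, so $\E[L^2\mathbf 1_{\mathcal E}]=o(v_n)$. Off $\mathcal E$ we have $L\le Ce^{C\Xi}$. Proposition \ref{prop:wishart} therefore gives
\[
v_n=\E L^2+o(v_n)\le C+o(v_n).
\]
So $v_n$ is bounded, and all the errors above tend to zero in $L^2$.
\end{proof}

\subsection{Spheres of a fixed radius}
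\begin{thm}\label{thm:spheres}
Suppose that $\sqrt n\cos r_n$ converges to an admissible $t$. Let $N$ be the number of $k$-flats tangent to $d_{k,n}$ spheres of radius $r_n$ in random position. Then $N/\tau_k$ converges in distribution to $e^{\sigma\zeta-\sigma^2/2}$ and $\E N^2/\tau_k^2\to e^{\sigma^2}$, with $\sigma$ as in \eqref{eq:sigma}.
\end{thm}
\begin{proof}
We are in model (S). Let $N_G$ be the count in model (G) with the parameter $t'$ defined by
\[
\E\frac{t'^2}{t'^2+\chi_{p+1}^2}=\cos^2r_n.
\]
Then $t'\to t$. Couple the two models by using the same directions $x_i=A_i^T/|A_i|$, and put $\bar N=\E[N_G\mid x_1,\dots,x_d]/\E N_G$. We first show that $N/\tau_k-\bar N\to0$ in $L^2$.

Let $\mathcal Q$ be the span of the products $\prod_iq_i(x_i)$, where the $q_i$ are quadratic forms. Under $\PP^*$, in both models,
\[
x_i=\cos\rho_i\;Xu_i+\sin\rho_i\;g_i/|g_i|.
\]
The joint law of the pairs $(u_i,g_i/|g_i|)$ is the same in the two models, and it is invariant under independent sign changes of the $u_i$. In (S) we have $\rho_i=r_n$. In (G) the lengths $|g_i|$ are independent $\chi_{p+1}$ variables, independent of those pairs, so $\E^*\cos^2\rho_i=\cos^2r_n$.

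After averaging over signs, $q_i(x_i)$ is affine in $\cos^2\rho_i$. By \eqref{eq:KR1}, $N/\tau_k$ and $\bar N$ therefore have the same orthogonal projection to $\mathcal Q$.

The conditional expectation of each $(N_G)_\ell$ lies in $\mathcal Q$. So by \eqref{eq:levels} and Propositions \ref{prop:inf} and \ref{prop:G}, $\bar N$ is bounded in $L^2$ and is at distance $o(1)$ from $\mathcal Q$. In (S), expansion in spherical harmonics shows that the squared distance from $N$ to $\mathcal Q$ is at most $dI_4=o(\E N^2)$. Hence $N/\tau_k$ is also bounded in $L^2$, and $N/\tau_k-\bar N\to0$.

It remains to average $e^{\mathcal X(\varphi)}$ over the lengths $|A_i|$. Write $\varphi=\varphi^{(1)}+\tilde\varphi$, where $\tilde\varphi$ collects the terms with $\ell\ge2$ in \eqref{eq:phi}. The function $\varphi^{(1)}$ is affine. So on $\mathcal G$ the statistic $\mathcal X(\varphi^{(1)})$ agrees with an affine function of $\tr S$, which is independent of the $x_i$.

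Next let $\Psi=d^{-1}G\,(\kappa\tilde\varphi)'(S)\,G^T$. The derivative of $\mathcal X(\tilde\varphi)$ with respect to $|A_i|$ is $2\Psi_{ii}/|A_i|$. The matrix $\Psi$ has bounded operator norm, and its law is invariant under orthogonal conjugation. Since $\tilde\varphi$ has no term $\cos\vartheta$,
\[
\frac1d\tr\Psi\longrightarrow\frac1m\int\lambda\tilde\varphi'(\lambda)\,d\MP=0
\]
in probability. Hence $\E\Psi_{11}^4\to0$. The Gaussian Poincar\'e inequality, applied in the lengths, gives
\[
\E\operatorname{Var}\big(\mathcal X(\tilde\varphi)\mid x_1,\dots,x_d\big)\le4d\;\E\frac{\Psi_{11}^2}{|A_1|^2}\longrightarrow0.
\]

All these statistics have bounded exponential moments. So Proposition \ref{prop:G} yields $\bar N-c_n'e^{\mathcal X(\tilde\varphi)}\to0$ in $L^2$, for some bounded constants $c_n'$. By \eqref{eq:phi}, $\mathcal X(\tilde\varphi)$ is asymptotically normal with variance \eqref{eq:sigma}. The identity $\E\bar N=1$ fixes the normalization, and uniform integrability gives the limit of the second moment.
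\end{proof}

The terms $\ell=2,3$ of \eqref{eq:sigma} show that $\sigma=0$ if and only if $\alpha=\beta$, that is, $t^2=k$.

\section{Spheres with few common tangents}
When $|\alpha|>1$, the configurations that carry the average can be recognized from the centers of the spheres, and they are exponentially rare. Hypothesis \eqref{H} is not needed here.

\begin{thm}\label{thm:few}
Suppose that $\sqrt n\cos r_n\to t>0$ and $|\alpha|>1$. Let $N$ be the number of $k$-flats tangent to $d_{k,n}$ spheres of radius $r_n$ in random position. Then there is $c>0$ such that $\PP(N>e^{-cn}\tau_k)\le e^{-cn}$ for large $n$.
\end{thm}
\begin{proof}
Let $G$ be the matrix with rows $A_i$ in model (S). Let $\mathcal E$ be the event that all singular values of $G/\sqrt d$ lie within $\epsilon$ of $[1-m^{-1/2},1+m^{-1/2}]$. We can realize $G$ by rescaling the rows of a Gaussian matrix. With probability $1-e^{-cn}$, all the scaling factors lie in any given neighborhood of $1$. Hence $\PP(\mathcal E^c)\le e^{-cn}$ for each fixed $\epsilon>0$.

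Under $\PP^\circ$ with $\Lambda=\R^m$ we have $G=(Y,G_2)$, with $Y$ and $G_2$ independent. By the same rescaling we may take $G_2$ to be Gaussian. The law of the singular values then depends on $Y$ only through $Y^TY$. With probability $1-e^{-cn}$, the matrix $Y^TY/d$ lies in any given neighborhood of $\theta I$, where $\theta=t^2/m$.

The extreme singular values of $G$ are $1$-Lipschitz in $Y$ and in $G_2$. After division by $\sqrt d$, they therefore concentrate, up to probability $e^{-cn}$, at their limits in the Gaussian model with row covariance $\theta I_m\oplus I_p$.

The assumption $|\alpha|>1$ means $|\theta-1|>m^{-1/2}$. Baik and Silverstein \cite[Theorem 1.1]{BkS} proved that in this case an extreme sample eigenvalue of the Gaussian model converges to
\[
\theta+\frac{\theta}{m(\theta-1)},
\]
which lies outside the support of $\MP$. So $\PP^\circ(\mathcal E)\le e^{-cn}$ for small $\epsilon$. By \eqref{eq:KR1} and \eqref{eq:first},
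\[
\E[N\mathbf 1_{\mathcal E}]=\tau_k\,\PP^*(\mathcal E)\le e^{-cn}\tau_k.
\]
Markov's inequality gives the result after decreasing $c$.
\end{proof}

\begin{remark}
As $k\to\infty$ with $\alpha$ fixed, Stirling's formula gives $\Theta\to\sqrt2\,e^{-\alpha^2/4}$. Thus for $1<\alpha^2<2\log2$ and large $k$, the average \eqref{eq:KL} grows exponentially in $n$, and yet it exceeds the typical count by an exponential factor.
\end{remark}

\end{document}
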